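\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=25mm]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcA}{\mathcal A}
\newcommand{\gtc}{\mathfrak c}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\Comb}{Cmb}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\St}{St}
\setlist[enumerate]{label=\rm(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Invariance of the $G$-combinatorial type]{A short proof of the invariance of the $G$-combinatorial type of plane curves}
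\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $G$-combinatorial type is a weighted graph with a group action, attached to a plane curve and a finite quotient $G$ of the fundamental group of its complement. Shirane proved its topological invariance by means of Waldhausen's theorems on $3$-manifolds and Neumann's plumbing calculus. We give a proof which needs neither. The meridians of the exceptional curves are recognized inside the local fundamental groups by centralizers and roots, and their signs are fixed by the winding number of a local equation.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{plane curve} we mean a reduced algebraic curve $\mcC$, with any number of components, in the complex projective plane $\PP^2$. Its \textit{embedded topology} is the pair $(\PP^2,\mcC)$ up to homeomorphism. The first invariant of this pair is the \textit{combinatorial type} $\Comb(\mcC)$, the weighted dual graph of the minimal good embedded resolution. It is not a complete invariant, as the six-cuspidal sextics of Zariski \cite{Zar} show.

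Galois covers provide finer invariants. The \textit{splitting invariants} of Bannai \cite{Ban} and Shirane \cite{Sh17,Sh19} record how the components outside the branch locus decompose in a cover. In \cite{Sh}, Shirane subsumed them in the \textit{$G$-combinatorial type} $\Comb_G(\mcC,\theta)$, where $\theta$ is a surjection of $\pi_1(\PP^2\setminus\mcC)$ onto a finite group $G$. This is the dual graph of the preimage of $\mcC$ in the $G$-cover of the resolution, with its $G$-action and with weights due to Hironaka \cite{Hir}.

The invariance of $\Comb_G(\mcC,\theta)$ is not evident, because a homeomorphism $h$ of $\PP^2$ need not lift to the resolutions. The proof in \cite{Sh} deforms $h$ near each singular point. A theorem of Waldhausen \cite{Wa68} replaces $h$ by a homeomorphism of boundary manifolds. Neumann's normal forms and his analysis of orientation reversal \cite{Neu} show that this homeomorphism preserves orientation. The classification of graph manifolds \cite{Wa67} and a series of isotopies then make it respect the plumbing. Mar\'in and Mattei \cite{MM} had earlier proved a local theorem of the same kind, from the work of Waldhausen, Jaco--Shalen and Johannson. For links of surface singularities, see Popescu-Pampu \cite{PP}.

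Here we do not deform $h$. We use only the isomorphisms that it induces on the \textit{local groups} $\pi_1(B\setminus\mcC)$, where $B$ is a small ball. The following statement is contained in Theorem~\ref{thm:tree}.

\begin{thm}\label{thm:local}
For $i=1,2$, let $P_i$ be a singular point, other than a node, of a plane curve $\mcC_i$. Let $\alpha\in\{\pm1\}$, and let $\psi$ be an isomorphism of the local groups such that $\gamma\mapsto\psi(\gamma)^\alpha$ carries the set of meridians of the branches at $P_1$ onto that at $P_2$. Then there is an isomorphism of the weighted resolution graphs such that $\gamma\mapsto\psi(\gamma)^\alpha$ carries the meridians of each vertex to those of its image.
\end{thm}

From it we derive the main theorem of \cite{Sh}. The terms are defined in Subsection~\ref{ss:homeo} and Section~\ref{sec:G}.

\begin{thm}[{Shirane \cite[Theorem~1.3]{Sh}}]\label{thm:main}
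Let $G$ be a finite group, and for $i=1,2$ let $\mcC_i$ be a plane curve and $\theta_i\colon\pi_1(\PP^2\setminus\mcC_i)\to G$ a surjective homomorphism. Suppose that a homeomorphism $h$ of $\PP^2$ and an automorphism $\tau$ of $G$ satisfy $h(\mcC_1)=\mcC_2$ and $\tau\circ\theta_1=\theta_2\circ h_*$. Then $h$ induces a unique equivalence map $\varphi\colon\Comb(\mcC_1)\to\Comb(\mcC_2)$, and there is a $G$-equivalence map $\Comb_G(\mcC_1,\theta_1)\to\Comb_G(\mcC_2,\theta_2)$ with respect to $\varphi$.
\end{thm}

Beyond the usual description of a neighborhood of a normal crossing divisor, the proof uses van Kampen's theorem and textbook facts on trees and Fuchsian groups. It uses no rigidity, decomposition or classification theorem for $3$-manifolds. In \cite{Sh}, the map $\varphi$ comes from the classical theorem that the topology of a curve germ determines its resolution graph (see \cite{BK}). We do not assume that theorem either. On the other hand, we do not construct the homeomorphism of boundary manifolds of \cite[Theorem~1.2]{Sh}: that is the intermediate step which we avoid.

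\begin{rem}
Several ideas below are borrowed. Croke and Kleiner \cite[Lemma~3.7]{CK} recover the Bass--Serre tree of a graph manifold from its group through the centers of the vertex groups, and Wilkes \cite{Wil} recognizes fibers by their centralizers. The description of centralizers goes back to Jaco--Shalen and Johannson (see \cite{Fri}), and bounded fixed trees appear in \cite{WZ}. Reading a chain off two vectors in a lattice is the Hirzebruch--Jung construction, used in this way in \cite{Neu,PP}. The coprimality argument for dead chains is the one familiar from Seifert homology spheres and splice diagrams \cite{EN}. Our contribution is to combine these, with the winding number in place of orientations, into a direct proof of Theorem~\ref{thm:main}. Whatever we need of these ideas is proved here.
\end{rem}

Section~\ref{sec:pre} collects the standard facts. In Section~\ref{sec:comb} we prove Theorem~\ref{thm:local} and construct $\varphi$. In Section~\ref{sec:G} we recall the $G$-combinatorial type and prove Theorem~\ref{thm:main}.

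\section{Preliminary}\label{sec:pre}

We write $\bm d(v)$ for the valence of a vertex $v$, and $o(y),t(y)$ for the initial and terminal vertices of an oriented edge $y$. The centralizer of an element $\gamma$ of a group is denoted by $Z(\gamma)$.

\subsection{Plumbed manifolds}\label{ss:plumb}

For this subsection, see \cite{Mil}, \cite[Section~1]{Mum} and \cite{Wall}. Let $\sigma\colon Y\to\PP^2$ be the minimal sequence of blowing-ups for which $\mcC':=\sigma^{-1}(\mcC)$ has simple normal crossings. Let $\Gamma_\mcC$ be the dual graph of $\mcC'$. A vertex $v$ stands for a component $D_v$, of genus $\bm g(v)$ and self-intersection number $\bm e(v)$. The exceptional curves are rational, and their intersection matrix is negative definite.

The boundary of a thin neighborhood of $\mcC'$ is a union of pieces $M_v$ glued along tori $T_y$, one for each edge. Here $M_v$ is the normal circle bundle over $D_v$ minus small discs about the double points of $\mcC'$. Its oriented fiber is a \textit{meridian} of $v$. The meridians of the two ends of $y$ form a basis of $\pi_1(T_y)$. For an exceptional vertex $v$ of valence $d$,
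\begin{equation}\label{eq:piece}
\pi_1(M_v)=\big\langle m,s_1,\dots,s_d \ \big|\ m\text{ is central},\ s_1\cdots s_d=m^{-\bm e(v)}\big\rangle,
\end{equation}
where $m$ is the meridian of $v$, and $s_j$ is the meridian of the $j$-th neighbor, taken in the $j$-th boundary torus.

Let $B$ be an open Milnor ball at $P\in\mcC$, and put $W=W_P:=B\setminus\mcC$. The inclusion given by a smaller ball is a homotopy equivalence. The local group $\Pi:=\pi_1(W)$ is $\ZZ$ at a smooth point and $\ZZ^2$ at a node. The meridians of the branches form a basis of $H_1(W)$. The winding number of a reduced equation of $\mcC$ at $P$ is a homomorphism
\[ \ell\colon\Pi\longrightarrow\ZZ. \]
On a meridian, $\ell$ is the multiplicity of the corresponding curve in the total transform. Thus \textit{$\ell$ is positive on every meridian, and equals $1$ on the meridians of the branches}.

For singular $P$, the dual graph $\Gamma_P$ of $\sigma^{-1}(\mcC\cap B)$ is a tree. Its non-exceptional vertices, called \textit{arrowheads}, are leaves and correspond to the branches. The space $W$ deformation retracts onto $M=\bigcup_{v\in\Gamma_P}M_v$, where the piece of an arrowhead is a thickened torus. If $P$ is not a node, then by minimality every exceptional vertex with $\bm d(v)\le2$ has $\bm e(v)\le-2$. In that case the last exceptional curve has valence at least $3$.

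Let $X$ be a covering space of $\PP^2\setminus\mcC$ or of $W$. We denote by $\Gamma(X)$ the graph whose vertices and edges are the connected components of the preimages of the $M_v$ and of the $T_y$, with incidence given by inclusion.

\subsection{Continued fractions}

\begin{lem}\label{lem:HJ}
Let $\Lambda$ be a lattice with basis $u_0,u_1$. Let $k\geq0$, and put $u_{j+1}:=b_ju_j-u_{j-1}$ for $1\le j\le k$, with integers $b_j\ge2$. Then
\[ u_{k+1}=nu_1-qu_0,\qquad 0\le q<n,\qquad\gcd(n,q)=1, \]
and $n\ge2$ unless $k=0$. The pair $(n,q)$ determines $k$ and all $b_j$. The triple $(\Lambda,u_0,u_{k+1})$ determines $(n,q)$ and all $u_j$.
\end{lem}

\begin{proof}
If $k=0$, then $(n,q)=(1,0)$. Otherwise $u_{k+1}=n'u_2-q'u_1$ by induction, so $q=n'$ and $n=b_1n'-q'>q\geq 1$. These numbers are coprime, and they determine $b_1=\lceil n/q\rceil$ and $(n',q')$. Finally, $n$ is the index of $\ZZ u_0+\ZZ u_{k+1}$ in $\Lambda$, and $q$ is the only integer in $[0,n)$ for which $(u_{k+1}+qu_0)/n$ lies in $\Lambda$. This vector is $u_1$.
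\end{proof}

\subsection{Trees and Fuchsian groups}

\begin{fact}[{\cite[I.4.4 and I.6.4]{Ser}}]\label{fact:tree}
In a tree of groups with injective edge homomorphisms, each vertex group injects into the amalgamated product. An automorphism of a tree which inverts no edge either has a non-empty subtree as its fixed set, or acts by a non-zero translation on a unique line, its axis.
\end{fact}

\begin{fact}[{\cite[Sections~9.8 and 10.4]{Bea}, \cite[Section~2.3]{Kat}}]\label{fact:Fuchs}
Let $r_1,\dots,r_d\in\{2,3,\dots,\infty\}$ satisfy $\sum_j(1-1/r_j)>2$, and put
\[ Q:=\big\langle s_1,\dots,s_d\ \big|\ s_1\cdots s_d=1,\ s_j^{r_j}=1\text{ if }r_j<\infty\big\rangle. \]
\begin{enumerate}
\item $Q$ is non-abelian, and its non-trivial elements have cyclic centralizers.
\item $s_j$ has order $r_j$, and every element of finite order is conjugate into some $\langle s_j\rangle$.
\item A non-trivial element fixes at most one point of $\bigsqcup_jQ/\langle s_j\rangle$.
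\end{enumerate}
\end{fact}

Indeed, $Q$ is a Fuchsian group of signature $(0;r_1,\dots,r_d)$, and the set in (iii) is the set of its elliptic and parabolic fixed points. An elliptic or parabolic isometry fixes just one point of the closed disc.

\section{Combinatorial type of plane curves}\label{sec:comb}

\subsection{The tree of a singular point}

Let $P\in\Sing\mcC$, and let $\hW$ be the universal cover of $W$, with deck group $\Pi$. The graph $\hG:=\Gamma(\hW)$ is a retract of the universal cover of $M$, so it is a tree. The group $\Pi$ acts on it without inversions, with quotient $\Gamma_P$. The stabilizer $\Pi_x$ of a vertex $x$ over $v$ is the image of $\pi_1(M_v)$ for a suitable base path, and likewise for edges. Lifting a fiber of $M_v$ to the piece $x$ defines a deck transformation $m_x\in\Pi_x$, the \textit{meridian of $x$}. We have
\begin{equation}\label{eq:conj}
m_{\gamma x}=\gamma m_x\gamma^{-1}\qquad(\gamma\in\Pi).
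\end{equation}

\textit{Until Subsection~\ref{ss:homeo}, the singular points considered are not nodes.} A vertex of $\Gamma_P$ is a \textit{rupture vertex} if its valence is at least $3$, and a \textit{dead end} if it is exceptional of valence $1$. Rupture vertices, dead ends and arrowheads are called \textit{special}. A vertex of $\hG$ inherits its type and its weight $\bm e$ from $\Gamma_P$. In either tree, a \textit{chain} is a path between two distinct special vertices which passes through no other special vertex. At least one end of a chain is a rupture vertex. The chain is \textit{dead} if the other end is a dead end, and \textit{live} otherwise.

If $v$ is not a rupture vertex, then $M_v$ is a thickened or solid torus, and $\pi_1(T_y)\to\pi_1(M_v)$ is onto for each edge $y$ at $v$. So $y$ has exactly one lift at each vertex over $v$. Consequently a chain $\gtc$ of $\hG$ maps isomorphically onto a chain of $\Gamma_P$, and all its edges and non-rupture vertices have the same abelian stabilizer $\Pi_\gtc$.

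Consider a chain of $\Gamma_P$ starting at a rupture vertex $v_0$. Let $v_1,\dots,v_k$ be its exceptional non-rupture vertices, in order, and put $b_j:=-\bm e(v_j)\ge2$. If the chain is live, let $v_{k+1}$ be its other end. The tori of the chain are parallel, so they have a common fundamental group $\Lambda\cong\ZZ^2$. By \eqref{eq:piece}, the meridians $u_j\in\Lambda$ of the $v_j$ satisfy the recursion of Lemma~\ref{lem:HJ}. This attaches a pair $(n,q)$ to the chain.

The pieces $M_{v_1},\dots,M_{v_k}$ of a dead chain form a solid torus. Its fundamental group is generated by $u_k$, and is the quotient of $\Lambda$ by $u_{k+1}=nu_1-qu_0$. In this quotient $(u_0,u_1)=\pm(nu_k,qu_k)$. As $\ell$ is positive on meridians,
\begin{equation}\label{eq:dead}
u_0=nu_k,\qquad u_1=qu_k.
\end{equation}

\begin{lem}\label{lem:vertex}
Let $x\in\hG$ be a rupture vertex over $v$, and put $Q_x:=\Pi_x/\langle m_x\rangle$.
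\begin{enumerate}
\item The numbers $n$ of the dead chains at $v$ are pairwise coprime.
\item $Q_x$ is non-abelian. A non-trivial element of $Q_x$ has cyclic centralizer and fixes at most one chain at $x$. If it has finite order, it fixes a dead chain at $x$.
\item Let $\gtc$ be a chain from $x$ to $z$. If $\gtc$ is live, then $\Lambda\to\Pi_\gtc$ is an isomorphism, and $m_x,m_z$ are linearly independent. If $\gtc$ is dead, then $\Pi_\gtc=\langle m_z\rangle\cong\ZZ$ and $m_x=m_z^n$ with $n\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_v$ be the union of $M_v$ and the solid tori of the dead chains at $v$. Then $\pi_1(S_v)$ is obtained from \eqref{eq:piece} by adding a relation $s_j^{n_j}=m^{q_j}$ for each dead chain.

Suppose that the first two chains are dead and that a prime $p$ divides $n_1$ and $n_2$. Sending $s_1$ to $1$, $s_2$ to $-1$ and the other generators to $0$ defines a surjection $\pi_1(S_v)\to\ZZ/p\ZZ$. It vanishes on the boundary tori of $S_v$, so by van Kampen's theorem it extends by zero to $\Pi$. The extension kills the meridians of the branches, which generate $H_1(W)$. This contradiction proves (i).

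Put $r_j:=n_j$ for the dead chains and $r_j:=\infty$ for the live ones. Some chain at $v$ is live, since $\Gamma_P$ is connected and has an arrowhead. By (i), at most one $r_j$ equals $2$. Hence $\sum_j(1-1/r_j)\ge1+\frac12+\frac23>2$, and $\pi_1(S_v)/\langle m\rangle$ is the group $Q$ of Fact~\ref{fact:Fuchs}. For a live chain, $s_j$ has infinite order in $Q$. Also $m$ has infinite order, since $\ell(m)>0$. Thus the boundary tori of $S_v$ are $\pi_1$-injective.

Up to collars, $M$ is obtained by gluing the manifolds $S_v$ along such tori. By van Kampen's theorem and Fact~\ref{fact:tree}, $\pi_1(S_v)$ injects into $\Pi$. Since $\pi_1(M_v)\to\pi_1(S_v)$ is onto, we get $\Pi_x=\pi_1(S_v)$ and $Q_x=Q$. The chains at $x$ form the $\Pi_x$-set
\[ \textstyle\bigsqcup_j\Pi_x/\langle m,s_j\rangle=\bigsqcup_jQ/\langle s_j\rangle. \]
Now (ii) is Fact~\ref{fact:Fuchs}. Assertion (iii) follows from the injectivity just proved, Lemma~\ref{lem:HJ}, \eqref{eq:dead} and $\ell(m_z)>0$.
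\end{proof}

\subsection{Recognizing the meridians}

For a special vertex $z\in\hG$, let $\St(z)$ be the union of the chains ending at $z$. This subtree determines $z$. Either $z$ is its only vertex of valence at least $3$, or it is a single chain and $z$ is the non-rupture end.

\begin{lem}\label{lem:fix}
Let $1\ne\gamma\in\Pi$.
\begin{enumerate}
\item If $\gamma\in\langle m_x\rangle$ for a rupture vertex $x$, then $Z(\gamma)=\Pi_x$. If there is no such $x$, then $Z(\gamma)$ is abelian.
\item A special vertex $z$ is determined by $m_z$ among the special vertices, and $Z(m_z)=\Pi_z$.
\item Two distinct special vertices are the ends of a chain if and only if their meridians commute.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:vertex}~(ii), an element which fixes two chains at a rupture vertex $x$ lies in $\langle m_x\rangle$. We use this repeatedly.

(i) Let $\gamma\in\langle m_x\rangle$. Its fixed tree $\Fix(\gamma)$ contains $\St(x)$. If it were larger, it would contain two chains at another rupture vertex $x'\in\St(x)$. Then $\gamma\in\langle m_x\rangle\cap\langle m_{x'}\rangle$, which is trivial by Lemma~\ref{lem:vertex}~(iii). So $\Fix(\gamma)=\St(x)$. As $Z(\gamma)$ preserves this tree and contains $\Pi_x$, it equals $\Pi_x$.

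For any other $\gamma\neq1$, the set $\Fix(\gamma)$ is empty or lies in one chain. In particular, no non-trivial element of $\Pi$ fixes a line. If $\Fix(\gamma)$ is empty, $Z(\gamma)$ therefore acts faithfully by translations on the axis of $\gamma$, and is cyclic. Otherwise $Z(\gamma)$ fixes $\Fix(\gamma)$ pointwise, because a chain injects into $\Gamma_P$. So $Z(\gamma)\subset\Pi_x$ for some vertex $x$. If $x$ is not a rupture vertex, then $\Pi_x$ is abelian. If it is, then $Z(\gamma)$ is cyclic modulo the central subgroup $\langle m_x\rangle$ by Lemma~\ref{lem:vertex}~(ii), and so is abelian.

(ii) We claim that $\Fix(m_z)=\St(z)$. This was just shown for rupture vertices. Otherwise $\St(z)$ is a chain from a rupture vertex $x$ to the leaf $z$, and $m_z$ fixes it. By Lemma~\ref{lem:vertex}~(iii) we have $m_z\notin\langle m_x\rangle$, so $m_z$ fixes no other chain at $x$. This proves the claim. Hence $m_z$ determines $z$, and \eqref{eq:conj} gives $Z(m_z)=\Pi_z$.

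(iii) By (ii), $m_w$ commutes with $m_z$ exactly when $z\in\Fix(m_w)=\St(w)$.
\end{proof}

\begin{lem}\label{lem:char}
An element $\gamma\in\Pi$ is the meridian of
\begin{enumerate}
\item a rupture vertex if and only if $\ell(\gamma)>0$ and $Z(\gamma)$ is non-abelian with center $\langle\gamma\rangle$;
\item a dead end if and only if $\gamma$ is not a proper power and $\gamma^r$ is the meridian of a rupture vertex for some $r\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For a rupture vertex $x$, the group $Q_x$ has trivial center by Lemma~\ref{lem:vertex}~(ii). So $\Pi_x$ is non-abelian with center $\langle m_x\rangle$, and $m_x$ is the only generator of this center on which $\ell$ is positive. Now apply Lemma~\ref{lem:fix}~(i).

(ii) Let $z$ be a dead end. Every root of $m_z$ lies in $Z(m_z)=\Pi_z=\langle m_z\rangle$, so $m_z$ is not a proper power. Moreover $m_z^n$ is the meridian of a rupture vertex. Conversely, let $\gamma^r=m_x$ with $r\ge2$ and $x$ a rupture vertex. Then $\gamma\in Z(m_x)=\Pi_x$ and $0<\ell(\gamma)<\ell(m_x)$, so $\gamma$ is non-trivial of finite order in $Q_x$. By Lemma~\ref{lem:vertex} it fixes a dead chain, and so is a positive power of the meridian $m_z$ of a dead end. If $\gamma$ is not a proper power, then $\gamma=m_z$.
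\end{proof}

We now take two singular points $P_i\in\mcC_i$, and write $W_i,\Pi_i,\ell_i,\hG_i$ for the objects above. Theorem~\ref{thm:local} is obtained from the next theorem by passing to the quotient graphs.

\begin{thm}\label{thm:tree}
Let $\psi\colon\Pi_1\to\Pi_2$ be an isomorphism, let $\alpha\in\{\pm1\}$, and put $\gamma^*:=\psi(\gamma)^\alpha$. Suppose that $\gamma\mapsto\gamma^*$ carries the set of meridians of arrowheads of $\hG_1$ onto that of $\hG_2$. Then there is an isomorphism $f\colon\hG_1\to\hG_2$, preserving arrowheads and the weights $\bm e$ of exceptional vertices, such that
\begin{equation}\label{eq:f}
f(\gamma x)=\psi(\gamma)f(x),\qquad m_{f(x)}=m_x^*
\end{equation}
for all $\gamma\in\Pi_1$ and all vertices $x$.
\end{thm}

\begin{proof}
We have $\ell_2(\gamma^*)=\ell_1(\gamma)$, since both sides are homomorphisms which equal $1$ on the meridians of the branches. By Lemma~\ref{lem:char}, the bijection $\gamma\mapsto\gamma^*$ therefore matches the meridians of rupture vertices, and also those of dead ends. By Lemma~\ref{lem:fix}~(ii), the rule $m_{f(x)}=m_x^*$ defines a type-preserving bijection $f$ of the special vertices. It is equivariant by \eqref{eq:conj}. By Lemma~\ref{lem:fix}~(iii), it induces a bijection $\gtc\mapsto f(\gtc)$ of chains. We show that $\gtc$ and $f(\gtc)$ have the same length and weights, and that their meridians correspond.

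Let $\gtc$ be live. Its stabilizer is the intersection of the stabilizers of its ends. So $\gamma\mapsto\gamma^*$ restricts to an isomorphism of the lattices $\Pi_\gtc\to\Pi_{f(\gtc)}$, which matches the meridians of the ends. By Lemma~\ref{lem:HJ}, the interior vertices correspond, together with their weights and meridians.

Now fix a rupture vertex $x\in\hG_1$. For a chain $\gtc$ starting at $x$, put $\lambda(\gtc):=\ell_1(u_1)/\ell_1(u_0)$, and define $\lambda$ likewise at $f(x)$. Applying $\ell_1$ to the relation in \eqref{eq:piece} gives
\[ -\bm e(x)=\sum_\gtc\lambda(\gtc), \]
where $\gtc$ runs over the $\Pi_x$-orbits of chains at $x$. By equivariance, $f$ matches these orbits with those at $f(x)$. For live chains we have just seen that $\lambda(f(\gtc))=\lambda(\gtc)$. A dead chain with pair $(n_j,q_j)$ has $\lambda=q_j/n_j$ by \eqref{eq:dead}. Its image has a pair $(n_j,q_j')$ with the same $n_j$, because the relation $m_x=m_z^{n_j}$ with its dead end $z$ is preserved. Therefore
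\[ \sum_j\frac{q_j-q'_j}{n_j}=\bm e(f(x))-\bm e(x)\in\ZZ. \]
The $n_j$ are pairwise coprime, so $n_j$ divides $q_j-q'_j$. Since $0\le q_j,q_j'<n_j$, we get $q_j=q_j'$ and $\bm e(f(x))=\bm e(x)$. By Lemma~\ref{lem:HJ}, corresponding dead chains have the same length and weights. Their meridians correspond too, being powers of the meridian of the dead end with exponents determined by the weights.

Extend $f$ over each chain by the unique isomorphism $\gtc\to f(\gtc)$ which agrees with $f$ at the ends. The extension has the required properties.
\end{proof}

\subsection{The equivalence map induced by a homeomorphism}\label{ss:homeo}

The \textit{combinatorial type} $\Comb(\mcC)$ is the graph $\Gamma_\mcC$ with the weights $\bm g,\bm e$ and with the non-exceptional vertices marked. An \textit{equivalence map} is an isomorphism of graphs preserving these data.

From now on, $h$ is a homeomorphism of $\PP^2$ with $h(\mcC_1)=\mcC_2$. The next lemma is well known.

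\begin{lem}\label{lem:h}
The map $h$ induces isomorphisms of the local groups. It matches smooth points with smooth points, nodes with nodes, and irreducible components with irreducible components of the same genus and degree. There is $\alpha\in\{\pm1\}$ such that, in the local group at every smooth point, $h$ sends the meridian to the $\alpha$-th power of the meridian.
\end{lem}

\begin{proof}
Given Milnor balls at $P$ and $h(P)$ with $h(B_1)\subset B_2$, choose smaller ones with $h(B_1')\subset B_2'\subset h(B_1)\subset B_2$. After $\mcC_2$ is removed, the composite of any two consecutive inclusions is an isomorphism on $\pi_1$. Hence so is each inclusion. The local group is $\ZZ$ at a smooth point, $\ZZ^2$ at a node, and non-abelian otherwise by Lemma~\ref{lem:vertex}. So $h$ preserves these three kinds of points. It then matches the connected components of the smooth loci, hence the irreducible components and their genera.

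At a smooth point of the $j$-th component, $h$ sends the meridian to the $\epsilon_j$-th power of the meridian. The sign $\epsilon_j$ is locally constant, so it depends only on $j$. The group $H_1(\PP^2\setminus\mcC_i)$ is generated by the meridians $\mu_{ij}$ of the components, with the single relation $\sum_jd_{ij}\mu_{ij}=0$, where the $d_{ij}$ are the degrees. Hence $(\epsilon_jd_{1j})_j=\alpha\,(d_{2j})_j$ for some $\alpha\in\{\pm1\}$. Thus $\epsilon_j=\alpha$ and $d_{1j}=d_{2j}$ for all $j$.
\end{proof}

Let $P_1\in\Sing\mcC_1$ and $P_2:=h(P_1)$. Choose Milnor balls with $h(B_1)\subset B_2$, and a lift $\hat h\colon\hW_1\to\hW_2$ of $h$. The rule $\hat h\circ\gamma=\psi(\gamma)\circ\hat h$ defines an isomorphism $\psi\colon\Pi_1\to\Pi_2$. By Lemma~\ref{lem:h}, $\gamma\mapsto\psi(\gamma)^\alpha$ carries the meridians of each branch $\beta$ onto those of the branch $h(\beta)$. If $P_1$ is not a node, Theorem~\ref{thm:tree} gives an isomorphism
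\begin{equation}\label{eq:fP}
f\colon\hG_1\longrightarrow\hG_2.
\end{equation}

At a node, an isomorphism \eqref{eq:fP} with the same properties is immediate. There $\Pi_i=\ZZ^2$, and $\hG_i=\Gamma_{P_i}$ has two arrowheads, whose meridians form a basis. If the branches lie on different components, the arrowheads are joined by an edge. Otherwise they are joined through one vertex of weight $-1$, whose meridian is the product of theirs. The same case occurs for $i=1$ and $i=2$.

Each branch at a singular point determines an oriented edge of $\Gamma_{\mcC_i}$, namely the edge ending at its arrowhead. We say that an equivalence map is \textit{induced by $h$} if it sends the strict transform of each component $D$ to that of $h(D)$, and the edge of each branch $\beta$ to that of $h(\beta)$. The map $\varphi$ of \cite[Section~3]{Sh} has these properties by construction, so it is the map of the following corollary.

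\begin{cor}\label{cor:phi}
Exactly one equivalence map $\varphi\colon\Comb(\mcC_1)\to\Comb(\mcC_2)$ is induced by $h$. Each of the maps \eqref{eq:fP} lies over $\varphi$.
\end{cor}

\begin{proof}
Each $f$ descends to an isomorphism $\Gamma_{P_1}\to\Gamma_{P_2}$. This sends the arrowhead of $\beta$ to that of $h(\beta)$, since meridians of different branches differ in $H_1(W_2)$. Together with the bijection of irreducible components, these maps give an isomorphism $\varphi\colon\Gamma_{\mcC_1}\to\Gamma_{\mcC_2}$. It preserves the marking, the genera, and $\bm e$ on exceptional vertices. If $D_v$ is the strict transform of $D$, write $\sigma^*D=D_v+\sum_wt_wD_w$, with $w$ exceptional. The equations $\sigma^*D\cdot D_w=0$ determine the $t_w$, and
\[ \textstyle \bm e(v)=(\deg D)^2-\sum_wt_w\,D_w\cdot D_v. \]
So $\varphi$ preserves $\bm e(v)$ as well.

Two maps induced by $h$ differ by a permutation $\rho$ of the exceptional curves over each singular point $P$. It preserves their intersection numbers with one another and with the strict transform of each branch. The last exceptional curve $E$ over $P$ is a $(-1)$-curve meeting some branch, so $\rho(E)$ is a $(-1)$-curve meeting the same branch. The strict transform of a branch has only one point over $P$. Two distinct exceptional $(-1)$-curves are disjoint, by negative definiteness. Hence $\rho(E)=E$. Contracting $E$ changes $A\cdot A'$ into $A\cdot A'+(A\cdot E)(A'\cdot E)$, so $\rho$ preserves the new intersection numbers. By induction, $\rho$ is the identity.
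\end{proof}

\section{$G$-combinatorial type of plane curves}\label{sec:G}

We recall the definitions from \cite[Section~4]{Sh}. A surjection $\theta\colon\pi_1(\PP^2\setminus\mcC)\to G$ determines an unbranched $G$-cover $X$ of $\PP^2\setminus\mcC$, which extends to a finite normal cover of $Y$. Let $\Gamma^\theta_\mcC$ be the dual graph of the preimage of $\mcC'$ in this cover. Equivalently, it is the graph of the lifted plumbing decomposition (\cite[Section~5]{Hir}, \cite[Section~4]{Sh}):
\[ \Gamma_\mcC^\theta=\Gamma(X). \]
The group $G$ acts on it, with quotient $\Gamma_\mcC$.

Let $G_v$, $G_y$ and $H_v$ be the images in $G$ of $\pi_1(M_v)$, of $\pi_1(T_y)$, and of the group generated by a meridian of $v$. They are defined up to conjugacy. For an oriented edge $y$, identify $\pi_1(T_y)$ with $\ZZ^2$ by the meridians of $o(y)$ and $t(y)$, and let $K_y\subset\ZZ^2$ be the kernel of $\pi_1(T_y)\to G$. There is a unique integer matrix
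\[ \bm m(y)=\begin{pmatrix}c(y)&0\\b(y)&a(y)\end{pmatrix},\qquad 0\le b(y)<a(y),\quad c(y)>0, \]
whose columns form a basis of $K_y$. Every edge of $\Gamma_\mcC^\theta$ over $y$ receives the weight $\bm m(y)$. Every vertex over $v$ receives the weights $\bm g^\theta,\bm e^\theta$ given by
\begin{equation}\label{eq:weights}
\begin{aligned}
2-2\bm g^\theta&=\frac{\#G_v}{\#H_v}\big(2-2\bm g(v)-\bm d(v)\big)+\sum_{t(y)=v}\frac{\#G_v}{\#G_y},\\
\bm e^\theta&=\frac{\#G_v}{(\#H_v)^2}\,\bm e(v)-\sum_{t(y)=v}\frac{b(y)}{a(y)}\frac{\#G_v}{\#G_y}.
\end{aligned}
\end{equation}

\begin{defin}[\cite{Sh}]
The \textit{$G$-combinatorial type} $\Comb_G(\mcC,\theta)$ consists of the graph $\Gamma_\mcC^\theta$, these three weights, the $G$-action and the projection to $\Gamma_\mcC$. A \textit{$G$-equivalence map with respect to $\varphi$} is an isomorphism $\Gamma_{\mcC_1}^{\theta_1}\to\Gamma_{\mcC_2}^{\theta_2}$ which lies over $\varphi$, preserves the weights, and is equivariant with respect to some automorphism of $G$.
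\end{defin}

For any covering space $X$ of $\PP^2\setminus\mcC$ or of some $W_P$, let $\mcA(X)$ be the set of vertices of $\Gamma(X)$ over non-exceptional vertices. In the global case, $\Gamma(X)$ is obtained from
\begin{equation}\label{eq:glue}
\mcA(X)\ \sqcup\bigsqcup_{P\in\Sing\mcC}\Gamma(X|_{W_P})
\end{equation}
by identifying each element of $\mcA(X|_{W_P})$ with its image in $\mcA(X)$.

The set $\mcA(X)$ can be described without the resolution. Let $N$ be a tubular neighborhood of the smooth locus of $\mcC$, in $\PP^2$ or in the ball, whose radius may vary from point to point. Each component of $N\setminus\mcC$ is homotopy equivalent to the corresponding piece $M_v$, so
\[ \mcA(X)=\pi_0(X|_{N\setminus\mcC}). \]
Shrinking $N$ does not change this set, and every neighborhood of the smooth locus contains such an $N$. Hence a continuous map of covering spaces which lies over an inclusion, or over $h$, induces a map of the sets $\mcA$, compatibly with composition. We denote the induced map by the same letter.

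\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\varphi$ is given by Corollary~\ref{cor:phi}. Let $X_i$ be the unbranched cover defined by $\theta_i$. Since $\tau\circ\theta_1=\theta_2\circ h_*$, the map $h$ lifts to a homeomorphism $\tilde h\colon X_1\to X_2$ with $\tilde h\circ g=\tau(g)\circ\tilde h$ for $g\in G$. It induces a $\tau$-equivariant bijection $\mcA(X_1)\to\mcA(X_2)$. We extend this bijection over each of the local graphs in \eqref{eq:glue}.

Fix $P_1\in\Sing\mcC_1$, and take $\hat h,\psi,f$ as in Subsection~\ref{ss:homeo}. Choose lifts $\kappa_i\colon\hW_i\to X_i$ of the inclusions $W_i\subset\PP^2\setminus\mcC_i$ such that $\kappa_2\circ\hat h=\tilde h\circ\kappa_1$ at one point, and hence everywhere. Define homomorphisms $\vartheta_i\colon\Pi_i\to G$ by $\kappa_i\circ\gamma=\vartheta_i(\gamma)\circ\kappa_i$. They are the restrictions of $\theta_i$ for suitable base paths, and $\vartheta_2\circ\psi=\tau\circ\vartheta_1$. The map $(g,\xi)\mapsto g\kappa_i(\xi)$ identifies $X_i|_{W_i}$ with the quotient of $G\times\hW_i$ by $(g,\gamma\xi)\sim(g\vartheta_i(\gamma),\xi)$. So $\Gamma(X_i|_{W_i})$ is the corresponding quotient of $G\times\hG_i$. By \eqref{eq:f},
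\begin{equation}\label{eq:localmap}
\Gamma(X_1|_{W_1})\longrightarrow\Gamma(X_2|_{W_2}),\qquad[g,x]\longmapsto[\tau(g),f(x)],
\end{equation}
is a well-defined $\tau$-equivariant isomorphism.

We check that \eqref{eq:localmap} respects the identifications in \eqref{eq:glue}. Let $x\in\mcA(\hW_1)$ be an arrowhead. Lift a very small meridian loop of the corresponding branch to a path in the component $x$, running from $\xi$ to $m_x\xi$. Its image under $\hat h$ lies in the component $\hat h(x)$, and runs from $\hat h(\xi)$ to $\psi(m_x)\hat h(\xi)$. By Lemma~\ref{lem:h}, the image loop is homotopic to the $\alpha$-th power of a meridian within a small ball about a smooth point. Hence
\[ m_{\hat h(x)}=\psi(m_x)^\alpha=m_{f(x)}. \]
An arrowhead is determined by its meridian, by Lemma~\ref{lem:fix}~(ii), or trivially at a node. Thus $f(x)=\hat h(x)$. Now $[g,x]$ is identified with $g\kappa_1(x)\in\mcA(X_1)$, and its image under \eqref{eq:localmap} is identified with
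\[ \tau(g)\kappa_2(\hat h(x))=\tilde h\big(g\kappa_1(x)\big)\in\mcA(X_2), \]
as required. We obtain a $\tau$-equivariant isomorphism $\Phi\colon\Gamma(X_1)\to\Gamma(X_2)$. It lies over $\varphi$ by Corollary~\ref{cor:phi}.

It remains to compare the weights. Every oriented edge $y$ of $\Gamma_{\mcC_1}$ lifts to an edge, say from $x$ to $z$, of the tree $\hG_1$ of some singular point. The elements $m_x$ and $m_z$ commute, so \eqref{eq:f} gives
\[ \vartheta_2\big(m_{f(x)}^s\,m_{f(z)}^t\big)=\tau\big(\vartheta_1(m_x^s\,m_z^t)\big)^\alpha\qquad(s,t\in\ZZ). \]
Therefore $K_{\varphi(y)}=K_y$. So the matrix $\bm m(y)$ and the index $\#G_y$ of $K_y$ are preserved. The number $\#H_v$ is the order of the image of a meridian. It is preserved by \eqref{eq:f} if $v$ is exceptional, and by Lemma~\ref{lem:h} otherwise. The number $\#G_v$ is the order of the stabilizer of a vertex over $v$, and is preserved because $\Phi$ is equivariant. By \eqref{eq:weights}, $\Phi$ preserves $\bm g^\theta$ and $\bm e^\theta$. Thus $\Phi$ is the required $G$-equivalence map.
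\end{proof}

\end{document}
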